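\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\D{\mathcal D}
\def\H{\mathcal H}
\def\Pk{\mathcal P}
\def\Q{\mathcal Q}
\def\eps{\varepsilon}

\title{A Khintchine theorem for common hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_{w(x)}$ be the weighted backward shift on $c_0$ or $\ell_p$ with $w_1(x)\cdots w_n(x)=e^{xF(n)}$, where $F$ is non-decreasing and unbounded. We prove that the products $B_{w(x_1)}\times\cdots\times B_{w(x_d)}$ indexed by a cube share a hypercyclic vector if and only if $\sum F(n)^{-d}=\infty$, and that this fails without monotonicity. This settles a problem of Costa. The same dichotomy, with exponent $s$, holds on every set of positive Hausdorff measure and $\sigma$-finite packing measure in dimension $s$. For chaotic shifts the factors may have unrelated rates, and we find the exact threshold for common upper frequent hypercyclicity in every dimension.
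\end{abstract}

\section{Introduction}

\subsection{Common hypercyclic vectors}

A vector $u$ of a separable $F$-space $X$ is \emph{universal} for a sequence $(T_n)$ of operators if $\{T_nu:n\geq0\}$ is dense in $X$. When $T_n=T^n$, it is called \emph{hypercyclic} for $T$. It is \emph{upper frequently hypercyclic} if $\{n:T^nu\in V\}$ has positive upper density for every non-empty open set $V$. By Baire's theorem, countably many hypercyclic operators always share a hypercyclic vector. The common hypercyclicity problem asks when an uncountable family $(T_\lambda)_{\lambda\in\Lambda}$ does. See \cite{BMbook,GP} for background.

The main test case is that of the weighted backward shifts
\[B_w(u_0,u_1,\dots)=(w_1u_1,w_2u_2,\dots)\]
on $X=c_0$ or $X=\ell_p$, $1\leq p<\infty$, where $w$ is a bounded sequence of positive numbers. The shift $B_w$ is mixing if and only if $w_1\cdots w_n\to\infty$, and it is chaotic if and only if $(1/(w_1\cdots w_n))_n\in X$. On $c_0$ the two conditions coincide.

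\subsection{Earlier work and main results}

Abakumov and Gordon \cite{AG} proved that the multiples $e^xB$, $x>0$, of the unweighted shift share a hypercyclic vector. Costakis and Sambarino \cite{CS} then gave a general criterion for one-parameter families. Borichev (see \cite{AG}) observed that the two-parameter family $e^xB\times e^yB$ has no common hypercyclic vector. His argument is a volume count: the $n$th iterate of a given vector is close to a given target only on a square of parameters of side about $1/n$, and $\sum n^{-2}<\infty$.

To state the general form of this obstruction, let $(B_{w(x)})_{x\in I}$ be a continuous family indexed by an open interval, and put $f_n(x)=\log(w_1(x)\cdots w_n(x))$, $f_0=0$. Following Bayart, Costa and Menet \cite{BCM}, we say that the family has \emph{rate} $F$ if $F:\NN\to(0,\infty)$ is non-decreasing and each compact interval $J\subset I$ admits a constant $C$ such that
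\begin{equation}\label{eq:rate}
C^{-1}F(n)(y-x)\leq f_n(y)-f_n(x)\leq CF(n)(y-x)\qquad(n\geq1,\ x\leq y\text{ in }J).
\end{equation}
The model is $f_n(x)=xF(n)$, $x>0$. For a product of $d$ such shifts, Borichev's argument excludes common hypercyclic vectors on a cube when $\sum F(n)^{-d}<\infty$.

The converse is the difficult direction. Covering the cube by small cubes of sides $\tau/F(n)$ is not enough, because cubes used at nearby times must also be near each other. For $F(n)=n^\alpha$, existence was proved in \cite{BCM} when $\alpha<1/d$. Costa \cite{Costa} reached $\alpha=1/d$ by ordering the cubes along a Hilbert curve, and treated in the same way a class of connected fractals. He then asked, as a fundamental question of the subject, whether $\sum F(n)^{-2}=\infty$ suffices for the square, and which conditions on $F$ are needed \cite[Problem 6.6]{Costa}. Recently Costa, Ernst, Mestiri and Mouze \cite{CEMM} proved a one-dimensional criterion under the condition $\sum1/F(n)=\infty$. They singled out the divergence of $\sum F(n)^{-s}$ as the natural condition for parameter sets of dimension $s$, and proved non-existence results when this series converges.

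We show that divergence is sufficient, in every dimension and with no regularity of $F$ beyond monotonicity. Below, $\H^s$ and $\Pk^s$ denote the Hausdorff and packing measures.

\begin{theorem}\label{thm:A}
Let $X=c_0$ or $\ell_p$, let $F:\NN\to(0,\infty)$ be non-decreasing and unbounded, with bounded increments, and let $w_1(x)\cdots w_n(x)=e^{xF(n)}$. Let $s>0$, $\Lambda\subset(0,\infty)^d$ and $T_\lambda=B_{w(\lambda(1))}\times\cdots\times B_{w(\lambda(d))}$.
\begin{enumerate}[(a)]
\item If $\sum F(n)^{-s}=\infty$ and $\Lambda$ has $\sigma$-finite $\Pk^s$ measure, then $(T_\lambda)_{\lambda\in\Lambda}$ has a residual set of common hypercyclic vectors.
\item If $\sum F(n)^{-s}<\infty$ and $\H^s(\Lambda)>0$, then it has none.
\end{enumerate}
In particular, on a cube there is a common hypercyclic vector if and only if $\sum F(n)^{-d}=\infty$.
\end{theorem}

Bounded increments only express that the shifts are bounded. Part (b) is the known direction \cite{BCM,CEMM}. Part (a) requires no connectedness, ordering or self-similarity of $\Lambda$.

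The method allows each factor to have its own rate, and it also controls the frequency of the visits.

\begin{theorem}\label{thm:B}
For $j=1,\dots,d$, let $(B_{w^j(x)})_{x\in I_j}$ be a continuous family of chaotic shifts on $c_0$ or $\ell_p$ with rate $F_j$. Let $\Lambda\subset I_1\times\cdots\times I_d$ have non-empty interior. The operators $B_{w^1(\lambda(1))}\times\cdots\times B_{w^d(\lambda(d))}$, $\lambda\in\Lambda$,
\begin{enumerate}[(a)]
\item share a hypercyclic vector if and only if $\displaystyle\sum_n\frac1{F_1(n)\cdots F_d(n)}=\infty$;
\item share an upper frequently hypercyclic vector if and only if $\displaystyle\sum_n\frac1{nF_1(n)\cdots F_d(n)}=\infty$.
\end{enumerate}
\end{theorem}

For one parameter, (b) goes back to Mestiri \cite{Mes} and to \cite{CEMM}. The critical growth for several parameters is asked for in \cite[Question 4]{CEMM}, where an upper bound is obtained. On $\ell_p$ the assumption of chaos costs nothing in (b), since upper frequently hypercyclic shifts on $\ell_p$ are chaotic \cite{BR}.

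These statements have the form of Khintchine's theorem in Diophantine approximation, where monotonicity cannot be dropped \cite{DS}. It cannot be dropped here either, which completes the answer to Costa's question. Lowering the critical rate $\sqrt n$ on a thin set of integers can destroy common hypercyclicity.

\begin{theorem}\label{thm:C}
There is a function $F$ with $n^{3/8}\leq F(n)\leq n^{1/2}$ and $F(n+1)\leq F(n)+1$, equal to $n^{1/2}$ outside a set of density zero, with the following property. If $w_1(x)\cdots w_n(x)=e^{xF(n)}$ and $X=c_0$ or $\ell_p$, then each vector of $X^2$ is hypercyclic for $B_{w(x)}\times B_{w(y)}$ only for a Lebesgue null set of $(x,y)\in(0,\infty)^2$.
\end{theorem}

Finally, we show that restrictions on the dimension come from taking products. For a single shift the number of parameters plays no role. This extends the one-parameter results for monotone Lipschitz weights of Bayart and Matheron \cite{BM}, on $c_0$ and $\ell_p$.

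\begin{theorem}\label{thm:D}
Let $X=c_0$ or $\ell_p$, and let $W$ be a uniformly bounded set of weights that is separable for the distance $\sup_n|\log w_n-\log w'_n|$. Suppose that some $\beta\in X$ satisfies $1/(w_1\cdots w_n)\leq\beta_n$ for all $w\in W$ and $n\geq1$. Then $(B_w)_{w\in W}$ has a residual set of common hypercyclic vectors.
\end{theorem}

Section \ref{sec:crit} states a general criterion and the covering lemma behind it. Section \ref{sec:frac} lists parameter sets to which they apply. Theorems \ref{thm:A}--\ref{thm:D} are proved in Section \ref{sec:app}, and the covering lemma in Section \ref{sec:cover}. Section \ref{sec:open} collects some open problems.

\subsection{Notation and conventions}

Euclidean spaces and finite products carry the maximum norm. A family $\{T_{n,\lambda}\}$ is \emph{continuous} if $(\lambda,u)\mapsto T_{n,\lambda}u$ is continuous for each $n$. For $E\subset\RR^d$, the packing premeasure is
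\[P^s(E)=\lim_{\eps\to0}\ \sup\sum_jr_j^s,\]
the supremum being over finite families of disjoint closed balls with centres in $E$ and radii $r_j\leq\eps$. The packing measure is $\Pk^s(E)=\inf\{\sum_jP^s(E_j):E\subset\bigcup_jE_j\}$. Since $P^s(\overline E)=P^s(E)$, a set has $\sigma$-finite $\Pk^s$ measure exactly when it lies in a countable union of compact sets of finite premeasure. See \cite{Mat}.

Let $\psi:\NN\to[1,\infty)$ be non-decreasing with $\psi(n)\leq n$. We call $u$ \emph{$\psi$-universal} for $(T_n)$, or \emph{$\psi$-hypercyclic} when $T_n=T^n$, if
\[\limsup_{n\to\infty}\frac{\#\{1\leq k\leq n:T_ku\in V\}}{\psi(n)}>0\]
for every non-empty open set $V$. The choice $\psi\equiv1$ gives hypercyclicity, and $\psi(n)=n$ gives upper frequent hypercyclicity.

We fix such a $\psi$, non-decreasing functions $F_1,\dots,F_m:\NN\to(0,\infty)$ and exponents $s_1,\dots,s_m>0$, and we put
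\[\Phi(n)=F_1(n)^{s_1}\cdots F_m(n)^{s_m}.\]
Parameters are written $\lambda=(\lambda^1,\dots,\lambda^m)$ with $\lambda^i\in\RR^{d_i}$.

\section{A Costakis--Sambarino criterion for arbitrary rates}\label{sec:crit}

\begin{theorem}\label{thm:crit}
Assume that $\sum1/(\psi(n)\Phi(n))=\infty$. Let $K_i\subset\RR^{d_i}$ have $\sigma$-finite $\Pk^{s_i}$ measure, and let $\Lambda\subset K_1\times\cdots\times K_m$ be $\sigma$-compact. Let $\{T_{n,\lambda}:n\geq0,\lambda\in\Lambda\}$ be a continuous family of operators on a separable $F$-space $X$. Let $\D\subset X$ be dense and let $S_{n,\lambda}:\D\to X$ be maps, with $T_{0,\lambda}=S_{0,\lambda}=\mathrm{Id}$. Suppose that the following hold for every $v\in\D$ and every compact $K\subset\Lambda$.
\begin{enumerate}[label=\upshape(CS\arabic*),leftmargin=3.2em]
\item There are $D>0$, $\kappa\in\NN$ and a summable sequence $(c_k)$ such that
\[\|T_{n+k,\lambda}S_{n,\mu}v\|\leq c_k\quad\text{and}\quad\|T_{n,\lambda}S_{n+k,\mu}v\|\leq c_k\]
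whenever $n\geq0$, $k\geq\kappa$, $\lambda,\mu\in K$ and $\|\lambda^i-\mu^i\|\leq DF_i(k)/F_i(n+k)$ for all $i$.
\item For each $\eta>0$ there is $\tau>0$ such that $\|T_{n,\lambda}S_{n,\mu}v-v\|\leq\eta$ whenever $n\geq1$, $\lambda,\mu\in K$ and $\|\lambda^i-\mu^i\|\leq\tau/F_i(n)$ for all $i$.
\end{enumerate}
Then the common $\psi$-universal vectors form a residual set. If $\psi\equiv1$ and $\Phi$ is unbounded, the summability of $(c_k)$ may be replaced by $c_k=o(1/\Phi(k))$.
\end{theorem}

With $m=1$, $\psi\equiv1$ and $F_1(n)=n^\alpha$, this contains both \cite[Theorem 2.1]{Costa} and \cite[Theorem 1.5]{BCM}; see Section \ref{sec:frac}. The main work lies in the following covering lemma.

\begin{lemma}\label{lem:key}
Assume that $\sum1/(\psi(n)\Phi(n))=\infty$. Let $K_i\subset\RR^{d_i}$ be compact with $P^{s_i}(K_i)<\infty$, and let $D,\tau>0$. There are $\sigma,C_*>0$, and for each $N\in\NN$ there is $\delta>0$, with the following property. For every non-empty $\Gamma\subset K_1\times\cdots\times K_m$ with $\diam\Gamma\leq\sigma$ and every $N_0\in\NN$, there are integers $N_0\leq n_1<\dots<n_q$ and non-empty sets $\Gamma_1,\dots,\Gamma_q\subset\Gamma$ such that:
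\begin{enumerate}[(i)]
\item $n_{j+1}-n_j\geq N$ for all $j<q$;
\item $\|\lambda^i-\mu^i\|\leq\tau/F_i(n_j)$ for all $i$, $j$ and $\lambda,\mu\in\Gamma_j$;
\item $\|\lambda^i-\mu^i\|\leq DF_i(n_l-n_j)/F_i(n_l)$ for all $i$, $j<l$, $\lambda\in\Gamma_j$ and $\mu\in\Gamma_l$;
\item each $\lambda\in\Gamma$ admits $n\geq N_0$ with $\#\{j:n_j\leq n,\ \lambda\in\Gamma_j\}\geq\delta\psi(n)$;
\item if $\psi\equiv1$ and $\Phi$ is unbounded, then $\sum_{l=1}^q1/\Phi(\max(1,|n_l-n_j|))\leq C_*$ for all $j$.
\end{enumerate}
\end{lemma}

The sets $\Gamma_j$ need not be distinct. Note that (v) with $j=1$ gives
\begin{equation}\label{eq:v}
\sum_{l=1}^q\frac1{\Phi(n_l-L)}\leq C_*\qquad(0\leq L<n_1).
\end{equation}
We also isolate the usual category argument.

\begin{lemma}\label{lem:baire}
Let $\{T_{n,\lambda}\}$ be a continuous family indexed by a compact set $K$. Suppose that for each $v$ in a dense subset of $X$ and each $\eta>0$ there are $\sigma,\delta>0$ with the following property. For every compact $\Gamma\subset K$ with $\diam\Gamma\leq\sigma$ and every $N_0$, the vectors $u$ such that
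\begin{equation}\label{eq:baire}
\forall\lambda\in\Gamma\ \ \exists n\geq N_0:\quad\#\{1\leq k\leq n:\|T_{k,\lambda}u-v\|<3\eta\}\geq\delta\psi(n)
\end{equation}
are dense. Then the common $\psi$-universal vectors form a residual set.
\end{lemma}

\begin{proof}
For a given $\lambda$, the condition in \eqref{eq:baire} is witnessed by finitely many strict inequalities, which persist near $(\lambda,u)$. As $\Gamma$ is compact, \eqref{eq:baire} defines an open set. Intersect these dense open sets over a countable dense set of vectors $v$, over rational $\eta$, over a finite cover of $K$ by compact sets $\Gamma$ of diameter at most $\sigma$, and over all $N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The set $\Lambda$ is a countable union of compact sets $K$, each contained in a product of compact sets of finite premeasure. It suffices to apply Lemma \ref{lem:baire} to one such $K$.

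Fix $v\in\D$ and $\eta>0$. Take $D$, $\kappa$, $(c_k)$ and $\tau$ from (CS1) and (CS2), and then $\sigma$ and $C_*$ from Lemma \ref{lem:key}. Put $\eps(N)=2\sum_{k\geq N}c_k$ in the summable case, and $\eps(N)=C_*\sup_{k\geq N}c_k\Phi(k)$ in the other case. Then $\eps(N)\to0$. Choose $N\geq\kappa$ with $\eps(N)<\eta$, and let $\delta$ be given by Lemma \ref{lem:key}.

Let $\Gamma$ and $N_0$ be as in Lemma \ref{lem:baire}, and let $u_0\in\D$. Increasing $N_0$ only strengthens \eqref{eq:baire}. By (CS1) for $u_0$, with $n=0$ and $\lambda=\mu$, we may thus assume that $N_0\geq\kappa$ and that $\|T_{k,\lambda}u_0\|<\eta$ for all $k\geq N_0$ and $\lambda\in K$. Take $n_j$ and $\Gamma_j$ from Lemma \ref{lem:key}, pick $\lambda_j\in\Gamma_j$, and set
\[u=u_0+\sum_{l=1}^qS_{n_l,\lambda_l}v.\]
Then $\|u-u_0\|\leq\sum_lc_{n_l}\leq\eps(N_0)$, using \eqref{eq:v} in the second case. This is as small as we wish. For $\lambda\in\Gamma_j$, properties (ii) and (iii) allow us to apply (CS2) and (CS1). Together with (i) and (v) they give
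\[\|T_{n_j,\lambda}u-v\|\leq\|T_{n_j,\lambda}u_0\|+\eta+\sum_{l\neq j}c_{|n_l-n_j|}\leq2\eta+\eps(N)<3\eta.\]
Hence \eqref{eq:baire} follows from (iv).
\end{proof}

\section{Some fractals and their packing measures}\label{sec:frac}

The hypothesis on the parameter set is easy to check. The following standard observation is enough for the usual examples.

\begin{lemma}\label{lem:kraft}
Let $r\geq2$ and let $p_1,\dots,p_r>0$ have sum $1$. Suppose that, for each $n\geq1$, the set $K$ is covered by sets $K_{\mathbf i}$, $\mathbf i\in\{1,\dots,r\}^n$, such that $K_{\mathbf ij}\subset K_{\mathbf i}$ and $\diam K_{\mathbf i}\leq Cp_{\mathbf i}^{1/s}$, where $p_{\mathbf i}=p_{i_1}\cdots p_{i_n}$. Then $P^s(K)<\infty$.
\end{lemma}

\begin{proof}
By K\"onig's lemma, each $x\in K$ lies in $K_{\mathbf i}$ for all prefixes $\mathbf i$ of some infinite word. So a ball of radius $\rho\leq1$ centred in $K$ contains a non-empty $K_{\mathbf i}$ with $p_{\mathbf i}\geq c\rho^s$, where $c>0$ is a constant. For disjoint balls, none of the words obtained is a prefix of another. Hence $\sum p_{\mathbf i}\leq1$, and $\sum\rho^s\leq1/c$.
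\end{proof}

Taking $p_i=1/r$, we see that $P^s(K)<\infty$ when $K$ has homogeneous box dimension at most $s$ in the sense of \cite{BCM}. This includes the homogeneously ordered sets of \cite{Costa}, the $1/s$-H\"older curves, and cubes in $\RR^d$ with $s=d$.

If $K$ is self-similar with ratios $c_1,\dots,c_r$ and similarity dimension $s$, take $p_i=c_i^s$. Again $P^s(K)<\infty$, whether or not $K$ is connected and whether or not the ratios are equal. Under the open set condition one also has $\H^s(K)>0$ \cite{Mat}, so Theorem \ref{thm:A} is an equivalence on all these sets. In particular, the criterion holds at the similarity dimension for unequal ratios, and $e^xB\times e^yB$ is commonly hypercyclic on the Cantor dust of ratio $1/4$. These are Problems 6.2 and 6.1 of \cite{Costa}.

Finally, every set of packing dimension less than $s$ is $\Pk^s$-null. So, with $s_F=\inf\{s:\sum F(n)^{-s}<\infty\}$, Theorem \ref{thm:A} gives existence whenever $\dim_{\Pk}\Lambda<s_F$ and non-existence whenever $\dim_{\H}\Lambda>s_F$.

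\section{Applications to weighted shifts}\label{sec:app}

In this section $X=c_0$ or $\ell_p$, with canonical basis $(e_n)_{n\geq0}$. We write $S_w$ for the forward shift $e_n\mapsto e_{n+1}/w_{n+1}$, acting on finitely supported sequences.

\subsection{Products of shifts}

For $j=1,\dots,d$, let $(B_{w^j(x)})_{x\in I_j}$ be a continuous family of shifts on $X$ indexed by an open interval. Put
\[T_\lambda=B_{w^1(\lambda(1))}\times\cdots\times B_{w^d(\lambda(d))},\qquad S_\lambda=S_{w^1(\lambda(1))}\times\cdots\times S_{w^d(\lambda(d))}.\]
Split the coordinates into $m$ groups of sizes $d_1,\dots,d_m$, so that $\lambda=(\lambda^1,\dots,\lambda^m)$. Assume that the families in the $i$th group have rate $F_i$.

\begin{theorem}\label{thm:shifts}
Let $\Lambda=K_1\times\cdots\times K_m\subset I_1\times\cdots\times I_d$, where $K_i\subset\RR^{d_i}$.
\begin{enumerate}[(a)]
\item Suppose that $\sum1/(\psi(n)\Phi(n))=\infty$, that each $K_i$ has $\sigma$-finite $\Pk^{s_i}$ measure, and that one of the following holds:
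\begin{enumerate}[label=\upshape(H\arabic*)]
\item all the shifts $B_{w^j(x)}$, $x\in I_j$, are chaotic;
\item they are all mixing, $m=1$, $\psi\equiv1$ and $F_1$ is unbounded.
\end{enumerate}
Then $(T_\lambda)_{\lambda\in\Lambda}$ has a residual set of common $\psi$-hypercyclic vectors.
\item Suppose that $\sum1/(\psi(n)\Phi(n))<\infty$ and that each $K_i$ is a Borel set with $\H^{s_i}(K_i)>0$. Then it has none.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that each $K_i$ is compact with $P^{s_i}(K_i)<\infty$. We check the hypothesis of Lemma \ref{lem:baire}.

Consider one coordinate and drop its index, so that $F$ is its rate. Let $J\subset I$ be a compact interval containing the corresponding projection of $\Lambda$. Choose $x_0\in I$ with $x_0<\min J$ and put $\beta_n=e^{-f_n(x_0)}$. Then $\beta\in X$ under (H1), and $\beta_n\to0$ under (H2). By \eqref{eq:rate} there are $c,C>0$, which we take to be the same for all coordinates, such that
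\[e^{-f_n(x)}\leq\beta_ne^{-2cF(n)},\qquad|f_n(x)-f_n(y)|\leq CF(n)|x-y|\qquad(x,y\in J,\ n\geq1).\]
Set $D=c/C$. Fix $\eta>0$ and $v\in X^d$ whose components are supported in $[0,L]$. As in \cite{BCM}, we shall use the iterates of order $n_j-L$. Constants $C_v$ below do not depend on $N$, $N_0$ or $\Gamma$.

For $x,y\in J$, $0\leq a\leq L<n$ and $k\geq0$, we have
\begin{equation}\label{eq:BS}
B_{w(x)}^{n-L}S_{w(y)}^{n+k-L}e_a=\exp\big(f_b(x)-f_b(y)-f_{k+a}(x)+f_a(y)\big)\,e_{k+a},
\end{equation}
where $b=n+k-L+a\leq n+k$. If $k=0$ and $|x-y|\leq\tau/F(n)$, the exponent has modulus at most $2C\tau$. Choose $\tau$ so that $(e^{2C\tau}-1)\|v\|<\eta$. If $k\geq1$ and $|x-y|\leq DF(k)/F(n+k)$, then $|f_b(x)-f_b(y)|\leq cF(k)$, so the coefficient in \eqref{eq:BS} is at most
\begin{equation}\label{eq:coef}
C_v\,\beta_{k+a}\,e^{-cF(k)}.
\end{equation}
Similarly, the non-zero coefficient of $S_{w(y)}^{n-L}e_a$ is at most $C_v\beta_{n-L+a}e^{-cF(n-L)}$.

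Take $\sigma$ and $C_*$ from Lemma \ref{lem:key}. Let $\eps(N)$ be the maximum over the coordinates of $\|\sum_{n\geq N}\beta_ne_n\|$ under (H1), and of $C_*\sup_{n\geq N}\beta_n$ under (H2). Then $\eps(N)\to0$. Let $N>L$ be an integer to be fixed below, and let $\delta$ be given by the lemma. Given $\Gamma$, a finitely supported $u_0$ and a large $N_0$, take $n_j$ and $\Gamma_j$ from the lemma, pick $\lambda_j\in\Gamma_j$, and put
\[u=u_0+\sum_{l=1}^qS_{\lambda_l}^{n_l-L}v.\]

Let $\lambda\in\Gamma_j$. The operator $T_\lambda^{n_j-L}$ annihilates $u_0$, because $N_0$ is large. It annihilates the terms with $l<j$, because $N>L$. By (ii), it sends the term $l=j$ to within $\eta$ of $v$. By (iii), the estimate \eqref{eq:coef} applies to the terms with $l>j$, with $k=n_l-n_j\geq N$.

Under (H1), the positions $n_l-n_j+a$ are distinct for each fixed $a$, so these terms have a sum of norm at most $C_v\eps(N)$. Under (H2) we have $e^{-cF(k)}\leq C'/\Phi(k)$ for a constant $C'$, since $\Phi=F^{s_1}$. The same bound then follows from (v). We fix $N$ so that $C_v\eps(N)<\eta$, and obtain
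\[\|T_\lambda^{n_j-L}u-v\|<2\eta\qquad(\lambda\in\Gamma_j).\]
By (iv), $u$ satisfies \eqref{eq:baire}. The same reasoning, with \eqref{eq:v} under (H2), gives $\|u-u_0\|\leq C_v\eps(N_0-L)$, which tends to $0$ as $N_0\to\infty$.

(b) Frostman's lemma \cite{Mat} gives compactly supported probability measures $\nu_i$ on $K_i$ with $\nu_i(B(x,r))\leq Cr^{s_i}$ for all $x$ and $r$. Let $\nu$ be their product. Fix $u\in X^d$ and put
\[E_n=\{\lambda\in\operatorname{supp}\nu:\|T_\lambda^nu-(e_0,\dots,e_0)\|<1/2\}.\]
In each coordinate, the condition $|e^{f_n(x)}u_n-1|<1/2$ confines $f_n(x)$ to an interval of length $\log3$. By \eqref{eq:rate}, $\nu(E_n)\leq C'/\Phi(n)$. Hence $\sum_n\mathbf 1_{E_n}(\lambda)/\psi(n)<\infty$ for $\nu$-almost every $\lambda$. If $\psi$ is bounded, such a $\lambda$ lies in finitely many $E_n$, so $u$ is not hypercyclic for $T_\lambda$. Otherwise Kronecker's lemma gives $\#\{k\leq n:\lambda\in E_k\}=o(\psi(n))$.
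\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:A}(a) is the case (H2). For Theorem \ref{thm:A}(b), apply Theorem \ref{thm:shifts}(b) to the set of all parameters for which a given vector is hypercyclic, which is a $G_\delta$ set. For Theorem \ref{thm:B}, take $m=d$, $s_i=1$, and $\psi\equiv1$ or $\psi(n)=n$. Apply (a) to $I_1\times\cdots\times I_d$, and (b) to a cube contained in $\Lambda$.
\end{proof}

\begin{example}
The weights $w_n(y)=1+y/n$ have rate $\log(n+1)$. On $c_0\times c_0$, the operators $e^xB\times B_{w(y)}$, $x,y>0$, therefore share a hypercyclic vector. The operators $e^xB\times B_{w(y)}\times B_{w(z)}$ do not, since $\sum1/(n\log^2n)$ converges.
\end{example}

\begin{example}
Let $w_1(x)\cdots w_n(x)=2^n\exp(x\log^\alpha(n+1))$, $\alpha>0$. The $d$-fold products indexed by a cube always share a hypercyclic vector. They share an upper frequently hypercyclic vector if and only if $\alpha\leq1/d$.
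\end{example}

\begin{example}\label{ex:lp}
On $\ell_p$, chaos cannot be weakened to mixing in Theorem \ref{thm:B}(a). Take the model weights with $F_1(n)=n$ and $F_2(n)=\log\log(n+2)$, and parameters in a square contained in $(0,b]^2$. If $E_n\neq\varnothing$, the $n$th entry of the second component of $u$ has modulus at least $\frac12\log^{-b}(n+2)$. So $\sum\log^{-pb}(n+2)$ converges when restricted to these $n$, and hence so does $\sum\nu(E_n)$. There is no common hypercyclic vector, although $\sum1/(F_1F_2)=\infty$.
\end{example}

\subsection{A rate that is not monotone}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $F(n)$ be the smallest of $\sqrt n$ and the numbers
\[8^{i/2}+(n-j8^i),\qquad i\geq1,\quad1\leq j\leq2^i,\quad j8^i\leq n.\]
Clearly $F(n+1)\leq F(n)+1$. Since $8^{i/2}\geq(j8^i)^{3/8}$, we also have $F(n)\geq n^{3/8}$. The set $Z=\{n:F(n)<\sqrt n\}$ satisfies
\begin{equation}\label{eq:Z}
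\sum_{n\in Z}\frac1{F(n)^2}\leq\sum_{i\geq1}2^i\sum_{t\geq0}\frac1{(8^{i/2}+t)^2}\leq2\sum_{i\geq1}2^{-i/2}<\infty.
\end{equation}
In particular $\sum_{n\in Z}1/n<\infty$, so $Z$ has density zero.

Fix $u\in X^2$ and $b\geq1$. Constants $C$ will depend only on $b$. Let $E_n$ be the set of $\lambda\in(0,b]^2$ with $\|T_\lambda^nu-(e_0,e_0)\|<1/2$. As before, $\diam E_n\leq2/F(n)$. We must show that almost every $\lambda$ lies in only finitely many $E_n$. By \eqref{eq:Z} and the Borel--Cantelli lemma, it is enough to prove that
\begin{equation}\label{eq:area}
\Big|\bigcup_{n\in A}E_n\Big|\leq C2^{-i/4},\qquad\text{where }A=\{n\in(16^{i-1},16^i]\setminus Z:E_n\neq\varnothing\}.
\end{equation}

Write $M=8^i$ and $k=2^i$, and pick $\lambda_n\in E_n$ for $n\in A$. Let $n<n'$ be in $A$. Let $x$ and $x'$ be corresponding coordinates of $\lambda_n$ and $\lambda_{n'}$, and let $z$ be the $n'$th entry of that component of $u$. Then
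\[e^{x(F(n')-F(n'-n))}|z|<\tfrac12<e^{x'F(n')}|z|,\]
so $x-x'\leq bF(n'-n)/\sqrt{n'}$. The points $y_n=\sqrt k\,\lambda_n\in[0,b\sqrt k]^2$ therefore satisfy, in each coordinate,
\begin{equation}\label{eq:drop}
y_n-y_{n'}\leq4bF(n'-n)/\sqrt M\qquad(n<n').
\end{equation}

We use the following fact. Consider a finite sequence in $[0,R]^2$ or $[0,R]^3$, $R\geq1$, in which no coordinate drops by more than $4b$ from any term to any later term. Then the sequence meets at most $CR$ cubes of the unit grid. Indeed, its coordinatewise running maximum is monotone, so meets at most $3R+1$ cubes, and each term is within $4b$ of that maximum.

For a square $Q$ of the unit grid, let $r_Q$ and $p_Q$ be the numbers of values taken by $n\bmod M$ and by $\lfloor n/M\rfloor$, respectively, on $\{n\in A:y_n\in Q\}$. This set has at most $p_Qr_Q$ elements.

If $n<n'$ in $A$ are congruent modulo $M$, then $F(n'-n)\leq\sqrt M$ by the definition of $F$. By \eqref{eq:drop}, the fact applies to each residue class, and so $\sum_Qr_Q\leq CM\sqrt k$.

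Next, $F(t)/\sqrt M\leq1+t/M$ for every $t$. So the fact applies, with $R=5bk$, to the sequence
\[\big(n/M,\ y_n+4b(n/M)(1,1)\big),\qquad n\in A.\]
The points $(n/M,y_n)$ are the images of these under a fixed linear map, so they too meet at most $Ck$ unit cubes. Thus $\sum_Qp_Q\leq Ck$.

The sets $E_n$ with $y_n\in Q$ have diameter at most $8/\sqrt{kM}$, and they lie in a square of side $C/\sqrt k$. Their union has area at most
\[C\min\Big(\frac1k,\frac{p_Qr_Q}{kM}\Big)\leq\frac{C\sqrt{p_Qr_Q}}{k\sqrt M}.\]
Summing over $Q$ with the Cauchy--Schwarz inequality gives the bound $Ck^{-1/4}$, which is \eqref{eq:area}.
\end{proof}

\subsection{One shift with many parameters}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Write $f_n(w)=\log(w_1\cdots w_n)$. Fix $\eta>0$ and a vector $v$ supported in $[0,L]$. Choose $\tau\in(0,1)$ with $(e^{2\tau}-1)\|v\|<\eta$. Let $N>L$ be an integer to be fixed below, and put $\eps=\tau/(2N)$. By separability, $W$ is a countable union of sets $W'$ of diameter at most $\eps$. By Baire's theorem it suffices to show, for each $W'$, that the set
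\[\{u:\forall w\in W'\ \exists n,\ \|B_w^nu-v\|<3\eta\}\]
has dense interior.

Let $u_0$ be finitely supported and let $n_1$ be large. Choose $w^*\in W'$ with $f_{n_1}(w^*)\leq\inf_{W'}f_{n_1}+\tau$. Put $n_j=n_1+(j-1)N$, $q=1+\lceil n_1/N\rceil$, and
\[u=u_0+\sum_{l=1}^qe^{-(l-1)\tau}S_{w^*}^{n_l}v.\]
Then $\|u-u_0\|\leq C_v\|\sum_{n\geq n_1}\beta_ne_n\|$, where $C_v$ depends only on $v$ and on the bound for the weights. This tends to $0$ as $n_1\to\infty$.

Given $w\in W'$, let $\Delta_j=f_{n_j}(w)-f_{n_j}(w^*)-(j-1)\tau$. We have $-\tau\leq\Delta_1\leq\eps n_1$, and $\Delta_j-\Delta_{j+1}\in[\tau/2,3\tau/2]$. Hence some $j\leq q$ has $|\Delta_j|\leq\tau$, and then $\Delta_l\leq\tau$ for all $l\geq j$.

The operator $B_w^{n_j}$ annihilates $u_0$ and the terms with $l<j$. For $l\geq j$ and $a\leq L$, it sends $e^{-(l-1)\tau}S_{w^*}^{n_l}e_a$ to
\[\exp\big(\Delta_l+\theta+f_a(w^*)-f_{n_l-n_j+a}(w)\big)\,e_{n_l-n_j+a},\qquad\text{with }|\theta|\leq L\eps.\]
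For $l=j$ the exponent has modulus at most $\tau+2L\eps\leq2\tau$. For $l>j$ the coefficient is at most $C_v\beta_{n_l-n_j+a}$. Fixing $N$ large enough, we get
\[\|B_w^{n_j}u-v\|\leq\eta+C_v\Big\|\sum_{n\geq N}\beta_ne_n\Big\|<2\eta.\]
Only $q$ exponents are involved and the shifts are uniformly bounded. So the bound $3\eta$ holds on a neighbourhood of $u$ that does not depend on $w$.
\end{proof}

\begin{example}
It is asked in \cite[Section 2]{CEMM} whether the shifts with $w_1\cdots w_n=\exp(an^b)$, $(a,b)\in(0,1]^2$, have a dense $G_\delta$ set of common hypercyclic vectors. They do. The sequences $(\log w_n)_n$ take values in $[0,1]$ and converge, so they form a separable set. Theorem \ref{thm:D} therefore applies on each square $[1/r,1]^2$, with $\beta_n=\exp(-n^{1/r}/r)$.
\end{example}

\section{Covering sets of finite packing measure}\label{sec:cover}

\subsection{The idea of the construction}

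Take $m=1$ and $\psi\equiv1$, and consider the times close to $2^k$. Each of them serves a cell of $s_1$-dimensional volume about $1/\Phi(2^k)$. Without condition (iii), they would cover a volume of about $a_k=2^k/\Phi(2^k)$.

Enumerate the cells along a tree of nested boxes. Condition (iii) demands a pause of length about $2^t$ each time we leave a box of side $F_1(2^t)/F_1(2^k)$. Inserting pauses at the jumps of such an enumeration is an idea from \cite{BCM}; the construction in \cite{Costa} avoids the jumps instead. Our starting point is that the pauses can be afforded even at the critical rate. A pause of length $2^t$ occurs once for every $\Phi(2^t)$ cells, so all the pauses together cost about $a_0+\dots+a_k$ per cell. The times close to $2^k$ then cover a volume of about
\[\frac{a_k}{a_0+\dots+a_k}.\]
By the Abel--Dini theorem, these numbers have a divergent sum whenever $\sum a_k$ diverges.

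We build a separate tree for each $k$. This frees us from any relation between the shapes of the cells at different times, and it is what allows unrelated rates $F_i$.

\subsection{Three lemmas}

The first lemma replaces the ordering hypothesis of \cite{Costa}. Its proof begins with a standard construction of nested cubes; compare \cite{KRS}.

\begin{lemma}\label{lem:code}
Let $K$ be a non-empty compact set with $P^s(K)<\infty$. There are a constant $C\geq1$, a map $\xi:K\to[0,1]$, and finite partitions $\Q(r)$ of $K$, $0<r\leq1$, such that:
\begin{enumerate}[(a)]
\item the members of $\Q(r)$ have diameter at most $r$, and $\Q(r')$ refines $\Q(r)$ when $r'\leq r$;
\item for each interval $J$, the set $\xi^{-1}(J)$ meets at most $C(1+|J|r^{-s})$ members of $\Q(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose maximal $8^{-t}$-separated subsets $V_t$ of $K$ with $V_0\subset V_1\subset\cdots$. Regard the points of $V_t$ as the vertices of generation $t$ of a forest, the parent of $v\in V_{t+1}$ being a nearest point of $V_t$. Every vertex has a child. The descendants of a vertex $v$ of generation $t$ lie within $\frac878^{-t}$ of $v$.

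Let $v$ and $v'$ be incomparable vertices of generations $t\leq t'$. We claim that $\|v-v'\|\geq8^{-t}/3$. This is clear if $t=t'$. Otherwise let $v''$ be the vertex of generation $t+1$ that is $v'$ or an ancestor of $v'$. Its parent is not $v$, so $\|v''-v\|\geq8^{-t}/2$. Since $\|v'-v''\|\leq8^{-t}/7$, the claim follows.

Thus the balls of radius $8^{-t(v)}/7$ about the vertices $v$ of an antichain are disjoint, where $t(v)$ is the generation. As $K$ is bounded and $P^s(K)<\infty$, the sums $\sum8^{-st(v)}$ over finite antichains are bounded. Let $M(v)$ be their supremum over the antichains in the subtree rooted at $v$. Then $M(v)\geq8^{-st(v)}$, and $M(v)$ is at least the sum of $M$ over the children of $v$.

Cut $[0,1]$ into closed intervals indexed by $V_0$, with lengths proportional to $M$. Cut the interval of each vertex among its children in the same way. By induction, the interval of $v$ has length at least $M(v)/M_0$, where $M_0=\sum_{v\in V_0}M(v)$.

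For $x\in K$, apply K\"onig's lemma to the ancestors of points of $V_0,V_1,\dots$ nearest to $x$. This gives an infinite branch $(v_t(x))_t$ with $\|x-v_t(x)\|\leq\frac{15}78^{-t}$. Fix one such branch for each $x$, and let $\xi(x)$ be a point common to its intervals. Given $r$, let $t$ be the least integer with $5\cdot8^{-t}\leq r$, and let $\Q(r)$ be the partition of $K$ according to the value of $v_t(x)$. Then (a) holds. An interval $J$ meets at most $2+|J|M_08^{st}$ intervals of generation $t$, and $8^t<40/r$. This gives (b).
\end{proof}

The second lemma is classical; see \cite{MM,Gro}.

\begin{lemma}\label{lem:shelf}
There is a constant $A_m$ such that any finite family of closed axis-parallel boxes in $\RR^m$, with sides at most $1$ and total volume at least $A_m$, has translates covering $[0,1]^m$.
\end{lemma}

\begin{proof}
Take $A_1=1$. For $m\geq2$, list the boxes by decreasing last side, which we call the height. Cut the list into consecutive bundles whose bases have total volume in $[A_{m-1},A_{m-1}+1)$, and a remainder whose bases have total volume less than $A_{m-1}$. Let $h_t$ be the least height in the $t$th bundle. By induction, this bundle can cover $[0,1]^{m-1}\times J$ for any interval $J$ of length $h_t$. All later boxes have height at most $h_t$, so the total volume is at most $(A_{m-1}+1)(1+\sum_th_t)$. With $A_m=2(A_{m-1}+1)$ we get $\sum_th_t\geq1$, and the layers can be stacked to cover the cube.
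\end{proof}

The third lemma is the form of the Abel--Dini theorem that we need. Put
\[a_k=\frac{2^k}{\Phi(2^k)},\qquad\Sigma_k=a_0+\dots+a_k,\qquad U_k=\psi(2^k)+\Sigma_k.\]

\begin{lemma}\label{lem:dini}
Assume that $\sum1/(\psi(n)\Phi(n))=\infty$. Let $h\in\NN$ and
\[G=\{k\geq h:\Phi(2^k)\leq2^{h+1}\Phi(2^{k-h})\}.\]
Then $\sum_{k\in G}a_k/U_k=\infty$.
\end{lemma}

\begin{proof}
By condensation, $\sum a_k/\psi(2^k)=\infty$. In particular $U_k$ increases to infinity. Put $b_k=a_k/U_k$. If $\sum b_k$ converged, Kronecker's lemma would give $\Sigma_k/U_k\to0$. Then $U_k\leq2\psi(2^k)$ for large $k$, and $\sum a_k/\psi(2^k)$ would converge. So $\sum b_k=\infty$.

If $k\geq h$ and $k\notin G$, then $a_k\leq a_{k-h}/2$, hence $b_k\leq b_{k-h}/2$. For every $n$ we therefore have
\[\sum_{k\leq n}b_k\leq\sum_{k<h}b_k+\sum_{k\in G}b_k+\frac12\sum_{k\leq n}b_k,\]
and the result follows.
\end{proof}

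\subsection{Proof of Lemma \ref{lem:key}}

\paragraph{Normalizations.}
Dividing $F_i$ by $F_i(1)$ only changes $\tau$ and $C_*$ by constant factors. So we assume that $F_i(1)=1$, and also that $D,\tau\leq1$. Then $\Phi(n)\geq1$ for $n\geq1$, and $1\leq U_k\leq3\cdot2^k$. Extend each $F_i$ to $[0,\infty)$ by linear interpolation, with $F_i(0)=0$, and extend $\Phi$ by its defining formula. With $s=s_1+\dots+s_m$ we have $\Phi(\tau)=\tau^s$.

Apply Lemma \ref{lem:code} to each $K_i$. This gives maps $\xi_i$, partitions $\Q_i(r)$ and a common constant $C$. Put $C_0=(2C)^m$, fix $h\in\NN$ with $2^h\geq96C_0$, and let $G$ be as in Lemma \ref{lem:dini}. Set
\[\sigma=D\min_i2^{-(h+1)/s_i},\qquad\delta=\frac{2^{-h}}N,\qquad\theta=\frac{\tau^s}{80C_0N}.\]
Each ratio $F_i(2^k)/F_i(2^{k-h})$ is at least $1$. Hence the definition of $G$ gives
\begin{equation}\label{eq:far}
\sigma\leq D\,\frac{F_i(2^{k-h})}{F_i(2^k)}\qquad(k\in G,\ 1\leq i\leq m).
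\end{equation}

Let $\Gamma$ and $N_0$ be given. For $0<y\leq2^k$, put $r_{k,i}(y)=DF_i(y)/F_i(2^k)\leq1$. Let $\Q^k(y)$ be the product of the partitions $\Q_i(r_{k,i}(y))$. For fixed $k$, these partitions become coarser as $y$ increases.

\paragraph{Step 1: a region for each $k$.}
Let $Y_k=\theta2^k/U_k$. Since $U_k\geq a_k$, we have $Y_k\leq\Phi(2^k)$. So there is $y_k\in(0,2^k]$ with $\Phi(y_k)=Y_k$. Consider a box in $\RR^m$ with sides $r_{k,i}(y_k)^{s_i}$, $1\leq i\leq m$. Its volume is
\[v_k=D^s\frac{Y_k}{\Phi(2^k)}=D^s\theta\,\frac{a_k}{U_k}\leq1.\]
By Lemma \ref{lem:dini}, there is a finite set $G'\subset G$, all of whose elements are as large as we wish, such that
\begin{equation}\label{eq:vol}
A_m\leq\sum_{k\in G'}v_k\leq A_m+1.
\end{equation}
We require $2^{k-h}\geq2N$ and $2^{k-1}\geq N_0$ for all $k\in G'$. If $\psi\equiv1$ and $\Phi$ is unbounded, then $U_k=o(2^k)$ and $Y_k\to\infty$. In that case we also require $Y_k\geq1$.

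By Lemma \ref{lem:shelf}, translates $\prod_iJ_{k,i}$ of these boxes cover $[0,1]^m$. Hence the regions
\[R_k=\{\lambda\in\Gamma:\xi_i(\lambda^i)\in J_{k,i}\text{ for all }i\},\qquad k\in G',\]
cover $\Gamma$. We ignore those that are empty. By Lemma \ref{lem:code}(b), the number of members of $\Q^k(y)$ that meet $R_k$ is at most
\begin{equation}\label{eq:count}
\prod_{i=1}^mC\Big(1+\frac{F_i(y_k)^{s_i}}{F_i(y)^{s_i}}\Big)\leq C_0\max\Big(1,\frac{Y_k}{\Phi(y)}\Big).
\end{equation}
Here we used that the ratios $F_i(y_k)/F_i(y)$ are either all at least $1$ or all at most $1$.

\paragraph{Step 2: a timetable for $R_k$.}
Call \emph{cells} the non-empty intersections of $R_k$ with members of $\Q^k(\tau)$. For $0\leq t<k-h$, each cell lies in one member of $\Q^k(2^t)$. These partitions are nested. So we can list the cells in such a way that, for each $t$, the cells in any one member of $\Q^k(2^t)$ are consecutive.

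Start at time $2^k-2^{k-3}$ and go through the list. Give each cell $\lceil\delta\psi(2^k)\rceil$ successive times, at intervals of $N$. Between the last time of a cell and the first time of the next one, leave a gap of
\[N+\lceil2^{-h}\Sigma_k\rceil+\sum_t2^{t+1},\]
where the sum is over those $t<k-h$ for which the two cells lie in different members of $\Q^k(2^t)$.

Apart from this last sum, each cell uses an amount of time at most
\[N\lceil\delta\psi(2^k)\rceil+\lceil2^{-h}\Sigma_k\rceil\leq2^{-h}U_k+2N.\]
The term $2^{t+1}$ occurs at most once for each member of $\Q^k(2^t)$ that meets $R_k$. By \eqref{eq:count}, the total duration is at most
\begin{align*}
&C_0\big(1+Y_k\tau^{-s}\big)\big(2^{-h}U_k+2N\big)+C_0\sum_{0\leq t<k-h}2^{t+1}\Big(1+\frac{Y_k}{\Phi(2^t)}\Big)\\
&\qquad\leq4C_02^{k-h}+3C_0N\tau^{-s}Y_kU_k+2C_02^{k-h}+2C_0Y_k\Sigma_k\\
&\qquad\leq6C_02^{k-h}+5C_0N\tau^{-s}\theta2^k\ \leq\ 2^{k-3}.
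\end{align*}
So all the times attached to $R_k$ lie in $[\frac782^k,2^k]$, which we call the $k$th \emph{window}.

Let $n_1<\dots<n_q$ be the times from all the windows, and let $\Gamma_j$ be the cell to which $n_j$ was given. Then $n_1\geq N_0$. If $n_l$ is in the $k$th window and $n_j$ is in an earlier one, then
\begin{equation}\label{eq:sep}
n_l-n_j\geq2^{k-2}\geq2^{k-h}\geq2N.
\end{equation}

\paragraph{Step 3: properties (i)--(iv).}
Property (i) follows from the construction and \eqref{eq:sep}. If $n_j$ is in the $k$th window, the $i$th projection of $\Gamma_j$ has diameter at most $r_{k,i}(\tau)=D\tau/F_i(2^k)\leq\tau/F_i(n_j)$. This is (ii). Each $\lambda\in\Gamma$ lies in a cell of some $R_k$, and this cell receives at least $\delta\psi(2^k)$ times, none larger than $2^k$. This is (iv), with $n=2^k$.

For (iii), let $j<l$, with $n_l$ in the $k$th window. If $n_l-n_j\geq2^{k-h}$, then (iii) follows from $\diam\Gamma\leq\sigma$ and \eqref{eq:far}. Otherwise $n_j$ is in the same window, by \eqref{eq:sep}, and $2^t\leq n_l-n_j<2^{t+1}$ for some $0\leq t<k-h$. No gap of length $2^{t+1}$ or more lies between $n_j$ and $n_l$. So $\Gamma_j$ and $\Gamma_l$ lie in the same member of $\Q^k(2^t)$. For $\lambda\in\Gamma_j$ and $\mu\in\Gamma_l$ we conclude that
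\[\|\lambda^i-\mu^i\|\leq D\frac{F_i(2^t)}{F_i(2^k)}\leq D\frac{F_i(n_l-n_j)}{F_i(n_l)}.\]

\paragraph{Step 4: property (v).}
Suppose that $\psi\equiv1$ and that $\Phi$ is unbounded. Each cell now receives a single time. Fix $j$, with $n_j$ in the $k$th window. The term $l=j$ in (v) equals $1$.

Consecutive times of the $k$th window differ by at least $g=\lceil2^{-h}\Sigma_k\rceil$. By monotonicity, the other terms from this window contribute at most
\[2\sum_{1\leq t\leq2^k/g}\frac1{\Phi(tg)}\leq\frac2g\sum_{n=1}^{2^k}\frac1{\Phi(n)}\leq\frac{2\Sigma_k}g\leq2^{h+1}.\]

Now let $n_l$ be in the $k'$th window, $k'\neq k$. By \eqref{eq:sep} and the definition of $G$,
\[\Phi(|n_l-n_j|)\geq2^{-h-1}\Phi\big(2^{\max(k,k')}\big)\geq2^{-h-1}\Phi(2^{k'}).\]
Since $Y_{k'}\geq1$, that window contains at most $C_0\tau^{-s}Y_{k'}$ times, by \eqref{eq:count}. By \eqref{eq:vol}, all the other windows together contribute at most
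\[2^{h+1}C_0\tau^{-s}\sum_{k'\in G'}\frac{Y_{k'}}{\Phi(2^{k'})}\leq2^{h+1}C_0(D\tau)^{-s}(A_m+1).\]
None of these bounds depends on $N$, $N_0$ or $\Gamma$. This proves (v), and the lemma. \qed

\section{Open problems}\label{sec:open}

In Diophantine approximation, the example of Duffin and Schaeffer led to a corrected series for non-monotone functions. Theorem \ref{thm:C} raises the analogous question. Its proof shows that an answer must take into account the additive structure of the set where $F$ is small.

\begin{problem}
For which functions $F\to\infty$, not necessarily monotone, do the shifts with $w_1(x)\cdots w_n(x)=e^{xF(n)}$ give a commonly hypercyclic family on the square?
\end{problem}

Example \ref{ex:lp} shows that on $\ell_p$ a second obstruction appears when the rates differ and the shifts are not chaotic.

\begin{problem}
Find a necessary and sufficient condition on non-decreasing unbounded $F_1,\dots,F_d$ for the products of the corresponding model shifts to share a hypercyclic vector on $(\ell_p)^d$.
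\end{problem}

Theorem \ref{thm:B} treats one parameter per factor, and Theorem \ref{thm:D} treats one factor with any number of parameters. We have no result that contains both.

\begin{problem}
When does a product of $d\geq2$ shifts have a common hypercyclic vector if each factor depends on several parameters?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AG} E. Abakumov and J. Gordon, Common hypercyclic vectors for multiples of backward shift, \emph{J. Funct. Anal.} 200 (2003), 494--504.

\bibitem{BCM} F. Bayart, F. Costa Jr. and Q. Menet, Common hypercyclic vectors and dimension of the parameter set, \emph{Indiana Univ. Math. J.} 71 (2022); arXiv:2103.13152.

\bibitem{BM} F. Bayart and \'E. Matheron, How to get common universal vectors, \emph{Indiana Univ. Math. J.} 56 (2007), 553--580.

\bibitem{BMbook} F. Bayart and \'E. Matheron, \emph{Dynamics of Linear Operators}, Cambridge University Press, 2009.

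\bibitem{BR} F. Bayart and I. Z. Ruzsa, Difference sets and frequently hypercyclic weighted shifts, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 691--709.

\bibitem{Costa} F. Costa Jr., Self-similar fractals and common hypercyclicity, arXiv:2306.16026.

\bibitem{CEMM} F. Costa Jr., R. Ernst, M. Mestiri and A. Mouze, Existence and non-existence in common hypercyclicity and its frequent variants, arXiv:2609.19219.

\bibitem{CS} G. Costakis and M. Sambarino, Genericity of wild holomorphic functions and common hypercyclic vectors, \emph{Adv. Math.} 182 (2004), 278--306.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, Khintchine's problem in metric Diophantine approximation, \emph{Duke Math. J.} 8 (1941), 243--255.

\bibitem{Gro} H. Groemer, Covering and packing properties of bounded sequences of convex sets, \emph{Mathematika} 29 (1982), 18--31.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris Manguillot, \emph{Linear Chaos}, Springer, 2011.

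\bibitem{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, Existence of doubling measures via generalised nested cubes, \emph{Proc. Amer. Math. Soc.} 140 (2012), 3275--3281.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mes} M. Mestiri, Common upper frequent hypercyclicity, \emph{Studia Math.} 250 (2020), 1--18.

\bibitem{MM} J. W. Moon and L. Moser, Some packing and covering theorems, \emph{Colloq. Math.} 17 (1967), 103--110.

\end{thebibliography}

\end{document}
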